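\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\add{\operatorname{\mathsf{add}}}
\def\thick{\operatorname{\mathsf{thick}}}
\def\per{\operatorname{\mathsf{per}}}
\def\proj{\operatorname{\mathsf{proj}}}
\def\silt{\operatorname{\mathsf{silt}}}
\def\Kb{\mathsf{K^b}}
\def\Ltensor{\otimes^{\mathsf{L}}}
\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\T{\mathcal{T}}
\def\U{\mathcal{U}}

\begin{document}
\title{Why is silting-discreteness inherited?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aihara and Honma proved that silting-discreteness passes to full triangulated subcategories and along certain homological epimorphisms, and hence to idempotent truncations and stratifying quotients of algebras.
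We deduce all of these results from one short argument, which uses a minimal element of a finite poset and Nakayama's lemma.
It also bounds the number of silting objects and removes a hypothesis of compact generation.
\end{abstract}
\maketitle

\section{Introduction}

The silting objects of a triangulated category form a poset \cite{AI}, and the category is called silting-discrete when all intervals of this poset are finite \cite{Ai1}.
Aihara and Honma \cite{AH} showed that this property survives two basic operations, passing to a subcategory and passing to a suitable quotient.
Their theorems now serve as reduction steps in classification problems; see \cite{Ai2, F}.

The two theorems have separate proofs in \cite{AH}, and we know of no others.
The proof for subcategories combines the completion of 2-term presilting objects \cite[Proposition 2.16]{Ai1}, an inductive procedure which shortens a presilting object \cite[Proposition 2.14]{AM}, and the criterion that 2-silting finiteness implies silting-discreteness \cite[Theorem 2.4]{AM}.
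The last two rest in turn on the theory of silting mutation.
The proof for quotients goes through recollements \cite{NS}, the localization theorem for compact objects \cite{N} and silting reduction \cite{IY}.

The purpose of this note is to prove both theorems by the same argument, with none of these tools.

\begin{introthm}[Theorems \ref{sub} and \ref{epi}]\label{main}
\leavevmode
\begin{enumerate}
\item Let $\T$ be a Hom-finite Krull--Schmidt triangulated category with a silting object.
If $\T$ is silting-discrete, then all its full triangulated subcategories are silting-discrete.
\item Let $\Lambda\to\A$ be a homological epimorphism of dg algebras whose cohomologies are finite dimensional in each degree, with $\Lambda$ nonpositive.
If $\per\Lambda$ is silting-discrete, then $\per\A$ is silting-discrete.
\end{enumerate}
\end{introthm}

Part (1) is \cite[Theorem 2.10]{AH}, and part (2) contains \cite[Theorem 2.15]{AH}.
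For ordinary algebras the proof gives an inequality.

\begin{introthm}[Corollaries \ref{idem}, \ref{strat} and \ref{retract}]\label{algebras}
Let $\Lambda$ and $\Gamma$ be finite dimensional algebras over a field. Suppose that one of the following holds:
\begin{enumerate}
\item $\Gamma=e\Lambda e$ for an idempotent $e$;
\item there is a homological epimorphism $\Lambda\to\Gamma$, as when $\Gamma=\Lambda/\Lambda e\Lambda$ for a stratifying idempotent $e$;
\item there are algebra homomorphisms $\Gamma\to\Lambda\to\Gamma$ composing to the identity.
\end{enumerate}
Then, for each $n\geq0$, if $\Lambda$ has finitely many basic $(n+1)$-term silting complexes, $\Gamma$ has at most as many.
In particular, $\Gamma$ is silting-discrete whenever $\Lambda$ is.
\end{introthm}

This includes \cite[Theorem 1]{AH}.
Case (2) also shows that the compact generation assumed in \cite[Corollary 2.21]{AH} is unnecessary.

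The idea is as follows.
Given an object $W$, take a silting object $B$ which is minimal among those lying above $W$ in a fixed finite interval.
Then, in the relevant range, $B$ and $W$ have the same objects above them, even after a triangle functor is applied (Proposition \ref{key}).
An element of a poset is determined by the elements above it, so we obtain an injection into the finite interval.

The ingredients have precedents.
The closest is the work of Aihara and Mizuno \cite[Section 2]{AM}, who choose a minimal silting object above a presilting object inside a 2-term interval, and so lower its length by one.
Step 1 of our proof performs a silting mutation \cite[Theorem 2.31]{AI}, and Step 2 is a variant of the radical argument in \cite[Lemma 2.25]{AI}; both are proved in full below.
The statement of Proposition \ref{key} is in the spirit of the theorem that all torsion classes over a $\tau$-tilting finite algebra are functorially finite \cite{DIJ}; see \cite{G} for the link between longer silting complexes and cotorsion classes.
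What we add is that a single minimal choice suffices, and that it works for an arbitrary object and an arbitrary functor.
The freedom in the functor is what makes quotients accessible without silting reduction.

\section{Main results}

We fix a field $K$.
For objects $X,Y$ of a triangulated category, $X\geq Y$ means that $\Hom(X,Y[i])=0$ for all $i>0$.
This relation is not transitive on arbitrary objects.
We write $\add X$ for the category of direct summands of finite direct sums of copies of $X$.

\begin{definition}
Let $\C$ be a triangulated category.
\begin{enumerate}
\item An object $A$ is \emph{presilting} if $A\geq A$, and \emph{silting} if moreover $\thick A=\C$.
\item We write $\silt\C$ for the set of silting objects, where $A$ and $B$ are identified if $\add A=\add B$.
For $A\in\silt\C$ and $n\geq0$, put
\[\silt_A^n\C:=\{B\in\silt\C\mid A\geq B\geq A[n]\}.\]
\item We call $\C$ \emph{silting-discrete} if all the sets $\silt_A^n\C$ are finite.
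\end{enumerate}
\end{definition}

If $\C$ is Krull--Schmidt, then $\silt\C$ is the set of basic silting objects up to isomorphism.
As in \cite{AH}, a category with no silting object counts as silting-discrete.

From silting theory we quote only the following formal facts, which involve no finiteness assumption.

\begin{lemma}[{\cite[Propositions 2.4, 2.13, 2.17 and Theorem 2.11]{AI}}]\label{basic}
Let $B$ be a silting object of a triangulated category $\C$, and let $Y,Z\in\C$.
\begin{enumerate}
\item We have $\Hom(Y,Z[i])=0$ for $i\gg0$.
\item If $B\geq Z$, then $Z$ is obtained from the objects $B[i]$ with $i\geq0$ by extensions and direct summands.
Hence, for a triangle functor $R:\C\to\C'$ and $X\in\C'$,
\[X\geq RB\ \text{ and }\ B\geq Z\quad\Longrightarrow\quad X\geq RZ.\]
Dually, $Z\geq B$ and $RB\geq X$ imply $RZ\geq X$.
\item If $B\geq Z\geq B$, then $Z\in\add B$. The relation $\geq$ is a partial order on $\silt\C$.
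\end{enumerate}
\end{lemma}

By (1) and (3), every interval of $\silt\C$ lies in a shift of some $\silt_B^n\C$.
So silting-discreteness can be tested on one silting object, and our definition agrees with that of \cite{AH}.

From now on, $\T$ is a $K$-linear, Hom-finite, Krull--Schmidt triangulated category with a silting object $A$.
Recall that a \emph{right $\add B$-approximation} of $Z$ is a morphism $p:B'\to Z$ with $B'\in\add B$ through which every morphism $B\to Z$ factors.
It is \emph{minimal} if each $h\in\End(B')$ with $ph=p$ is invertible.
Left approximations are dual.
In $\T$, minimal left and right approximations always exist.

All our results come from the next proposition.

\begin{proposition}\label{key}
Assume that $\silt_A^n\T$ is finite, and let $W$ be any object of $\T$ with $A\geq W$.
Then there exists $B\in\silt_A^n\T$ with $B\geq W$ and with the following property:
for every triangle functor $R:\T\to\T'$ and every $X\in\T'$ with $X\geq RA[n]$,
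\[X\geq RW\quad\Longleftrightarrow\quad X\geq RB.\]
\end{proposition}

\begin{proof}
We may replace $W$ by $W\oplus A[n]$.
The set $\{B\in\silt\T\mid A\geq B\geq W\}$ then lies in $\silt_A^n\T$ and contains $A$, so it has a minimal element $B$.
The implication $\Leftarrow$ is Lemma \ref{basic}(2).
For the converse, take a triangle
\[V\xrightarrow{g}B'\xrightarrow{p}W\to V[1]\]
in which $p$ is a minimal right $\add B$-approximation.

\smallskip
\emph{Step 1: $\add B'=\add B$.}
Take a triangle $B\xrightarrow{f}B''\to C\to B[1]$ in which $f$ is a left $\add B'$-approximation.
Let $Z$ be any of $B'$, $C$ and $W$.
Then $B\geq Z$.
Every morphism $B\to Z$ factors through an object of $\add B'$ (for $Z=C$, because $\Hom(B,B[1])=0$), and therefore through $f$.
So for each $i>0$ the first map in the exact sequence
\[\Hom(B'',Z[i-1])\to\Hom(B,Z[i-1])\to\Hom(C,Z[i])\to0\]
is surjective, its target being zero when $i>1$.
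Thus $B'\oplus C\geq Z$.

Since $B\in\thick(B'\oplus C)$, this shows that $B'\oplus C$ is silting and that $B\geq B'\oplus C\geq W$.
The minimality of $B$ forces $C\in\add B$.
Then the morphism $C\to B[1]$ is zero, so $f$ splits and $B\in\add B'$.

\smallskip
\emph{Step 2: $X\geq RW$ implies $X\geq RB$.}
As $X\geq RA[n]$ and $A\geq B$, Lemma \ref{basic}(2) gives $X\geq RB[n]$.
By descending induction, it suffices to show that if $X\geq RB[\ell]$ with $\ell>0$, then the homological functor
\[G:=\Hom(X,R(-)[\ell])\]
vanishes on $B$.

By Step 1 there is a triangle $V'\to(B')^r\xrightarrow{q}V\to V'[1]$ in which $q$ is a right $\add B$-approximation.
Since $\Hom(B,p)$ and $\Hom(B,q)$ are surjective, the long exact sequences give first $B\geq V$ and then $B\geq V'$.
Hence $G(V'[1])=0$ by Lemma \ref{basic}(2), and $G(q)$ is surjective.
Also $G(W)=0$, so $G(g)$ is surjective.
Therefore
\[G(gq):G(B')^r\to G(B')\]
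is surjective.
The components of $gq$ belong to the right ideal $\{h\in\End(B')\mid ph=0\}$.
For each such $h$ the element $1-h$ is invertible, by the minimality of $p$, so this right ideal lies in the radical $J$ of $\End(B')$.
Thus $G(B')=J\cdot G(B')$.
As $J$ is nilpotent, $G(B')=0$, and Step 1 gives $G(B)=0$.
\end{proof}

\subsection{Full triangulated subcategories}

For the first theorem we take $R$ to be the identity.

\begin{theorem}\label{sub}
If $\T$ is silting-discrete, then every full triangulated subcategory $\U$ of $\T$ is silting-discrete.
\end{theorem}

\begin{proof}
Let $T\in\silt\U$ and $d\geq0$.
By Lemma \ref{basic}(1) we can shift $A$ and choose $n\geq0$ so that $A\geq T$ and $T[d]\geq A[n]$.
Lemma \ref{basic}(2), applied to the inclusion $\U\to\T$, shows that $A\geq M\geq A[n]$ for every $M\in\silt_T^d\U$.
So Proposition \ref{key}, with $W=M$, provides $B_M\in\silt_A^n\T$ such that
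\[N\geq M\iff N\geq B_M\qquad\text{for all }N\in\silt_T^d\U.\]
If $B_M=B_N$, then $N\geq N$ gives $N\geq M$, and likewise $M\geq N$; hence $M=N$.
Thus $M\mapsto B_M$ is an injection of $\silt_T^d\U$ into the finite set $\silt_A^n\T$.
\end{proof}

A finite dimensional $K$-algebra $\Lambda$ is called silting-discrete when $\per\Lambda=\Kb(\proj\Lambda)$ is.
We abbreviate $\silt_\Lambda^n(\per\Lambda)$ to $\silt^n\Lambda$; its elements are the basic $(n+1)$-term silting complexes.

\begin{corollary}\label{idem}
Let $\Lambda$ be a finite dimensional algebra and $e\in\Lambda$ an idempotent.
If $\silt^n\Lambda$ is finite, then $|\silt^n(e\Lambda e)|\leq|\silt^n\Lambda|$.
In particular, $e\Lambda e$ is silting-discrete whenever $\Lambda$ is.
\end{corollary}

\begin{proof}
The functor $-\otimes_{e\Lambda e}e\Lambda$ identifies $\Kb(\proj e\Lambda e)$ with the full triangulated subcategory $\Kb(\add e\Lambda)$ of $\Kb(\proj\Lambda)$.
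In the proof above, take $T=e\Lambda$, $A=\Lambda$ and $d=n$.
\end{proof}

\subsection{Homological epimorphisms}

For the second theorem we take $R$ to be extension of scalars.

Let $\Lambda$ and $\A$ be dg $K$-algebras whose cohomologies are finite dimensional in each degree, and assume that $\Lambda$ is nonpositive.
Then $\per\Lambda$ is Hom-finite and idempotent complete, hence Krull--Schmidt, and $\Lambda$ is a silting object in it.
We do not require $\A$ to be nonpositive.

A morphism $\Lambda\to\A$ of dg algebras is a \emph{homological epimorphism} if the multiplication $\A\Ltensor_\Lambda\A\to\A$ is a quasi-isomorphism.
The natural morphism $M\Ltensor_\Lambda\A\to M$ is then invertible for $M=\A$, and so for all $M\in\thick\A=\per\A$.

\begin{theorem}\label{epi}
Let $\Lambda\to\A$ be a homological epimorphism of dg algebras as above.
If $\per\Lambda$ is silting-discrete, then $\per\A$ is silting-discrete.
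\end{theorem}

\begin{proof}
Put $R:=-\Ltensor_\Lambda\A$, so that $R\Lambda=\A$.
Let $T\in\silt(\per\A)$ and $d\geq0$.
As before, we can shift $T$ and choose $n\geq0$ so that every $M$ in $\mathcal{P}:=\silt_T^d(\per\A)$ satisfies $\A\geq M\geq\A[n]$.

Fix $M\in\mathcal{P}$.
Its cohomologies are finite dimensional and vanish in positive degrees.
So, as a dg $\Lambda$-module, it has a semifree resolution $P=\bigcup_jP_j$, where $0=P_{-1}\subseteq P_0\subseteq\cdots$ and $P_j/P_{j-1}$ is a finite direct sum of copies of $\Lambda[j]$.
(One obtains $P_j$ by adjoining finitely many free generators which kill $H^{-j}$ of the cone of $P_{j-1}\to M$.
Over an ordinary algebra, $P$ is a free resolution and the $P_j$ are its brutal truncations.)
Put $W:=P_n$.
Then $W\in\per\Lambda$ and $\Lambda\geq W$.

Since $RP\simeq M$, we have a triangle
\[RW\to M\to R(P/W)\to RW[1].\]
The dg module $R(P/W)$ has an exhaustive increasing filtration whose factors are finite direct sums of objects $\A[j]$ with $j>n$.
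Each $N\in\mathcal{P}$ is compact and satisfies $N\geq\A[n]$, so $\Hom(N,R(P/W)[i])=0$ for all $i\geq0$.
Hence $\Hom(N,RW[i])\simeq\Hom(N,M[i])$ for all $i>0$.

Now Proposition \ref{key} provides $B_M\in\silt_\Lambda^n(\per\Lambda)$ such that
\[N\geq M\iff N\geq RW\iff N\geq RB_M\qquad\text{for all }N\in\mathcal{P}.\]
As in Theorem \ref{sub}, the map $M\mapsto B_M$ is injective, and so $\mathcal{P}$ is finite.
\end{proof}

The morphism $\Lambda\to\A$ of \cite[Theorem 2.15]{AH}, which comes from the recollement attached to a presilting object, is a homological epimorphism with every $H^i(\A)$ finite dimensional.
That theorem is therefore a special case of Theorem \ref{epi}.

An idempotent $e$ of a finite dimensional algebra $\Lambda$ is \emph{stratifying} when the projection onto $\Lambda/\Lambda e\Lambda$ is a homological epimorphism.

\begin{corollary}\label{strat}
Let $\Lambda\to\Gamma$ be a homological epimorphism of finite dimensional algebras.
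If $\silt^n\Lambda$ is finite, then $|\silt^n\Gamma|\leq|\silt^n\Lambda|$.
In particular, if $\Lambda$ is silting-discrete, then so are $\Gamma$ and, for every stratifying idempotent $e$, the algebra $\Lambda/\Lambda e\Lambda$.
\end{corollary}

\begin{proof}
In the proof above, take $T=\A=\Gamma$ and $d=n$.
\end{proof}

\section{Applications}

We record two further consequences of Proposition \ref{key}.

\subsection{Split quotients}

A quotient of a silting-discrete algebra need not be silting-discrete \cite[Subsection 2.5]{AH}.
It is, however, when the quotient map has an algebra section.

\begin{corollary}\label{retract}
Let $\Gamma\to\Lambda\to\Gamma$ be homomorphisms of finite dimensional algebras whose composite is the identity.
If $\silt^n\Lambda$ is finite, then $|\silt^n\Gamma|\leq|\silt^n\Lambda|$.
In particular, $\Gamma$ is silting-discrete whenever $\Lambda$ is.
\end{corollary}

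\begin{proof}
Let $R:=-\otimes_\Lambda\Gamma:\Kb(\proj\Lambda)\to\Kb(\proj\Gamma)$.
For $M\in\silt^n\Gamma$ put $W:=M\otimes_\Gamma\Lambda$.
Then $RW\simeq M$, and $\Lambda\geq W$ by Lemma \ref{basic}(2) applied to $-\otimes_\Gamma\Lambda$.
Proposition \ref{key} provides $B_M\in\silt^n\Lambda$ such that $N\geq M\iff N\geq RB_M$ for all $N\in\silt^n\Gamma$.
Once more, $M\mapsto B_M$ is injective.
\end{proof}

For example, if a finite dimensional algebra with a grading $\Lambda=\bigoplus_{i\geq0}\Lambda_i$ is silting-discrete as an ungraded algebra, then $\Lambda_0$ is silting-discrete.

\subsection{Completion of presilting objects}

Presilting objects of a silting-discrete category can be completed to silting objects \cite[Theorem 2.15]{AM}.
Completion is an input to the proof of Theorem \ref{sub} in \cite{AH}.
Here it is a by-product, and only one interval needs to be finite.

\begin{corollary}
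If $\silt_A^n\T$ is finite, then every presilting object $W$ with $A\geq W\geq A[n]$ belongs to $\add B$ for some $B\in\silt_A^n\T$.
\end{corollary}

\begin{proof}
Proposition \ref{key}, with $R$ the identity and $X=W$, gives $B\geq W\geq B$.
Apply Lemma \ref{basic}(3).
\end{proof}

\end{document}
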